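\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Minimality of gradient graphs]{The sharp Sobolev exponent for minimality of semiconvex solutions of the special Lagrangian equation}
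\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every dimension and every subcritical phase we find the least $p$ such that all semiconvex $W^{2,p}$ viscosity solutions of the special Lagrangian equation have area minimizing gradient graphs. In particular, in every dimension $n\geq 4$ there are $W^{2,1}$ solutions whose gradient graphs are not minimal.
\end{abstract}

\maketitle

\section{Introduction}
\label{S1}
Our goal is to determine how much integrability of the Hessian is needed for a semiconvex viscosity solution of the special Lagrangian equation
\begin{equation}
\label{SL}
F(D^2u):=\sum_{i=1}^n\arctan\lambda_i(D^2u)=\Theta
\end{equation}
in the unit ball $\B\subset\R^n$ to have an area minimizing gradient graph
$$
\Gamma_u:=\{(x,y):\ x\in\B,\ y\in\partial u(x)\}.
$$
Solutions are analytic if $|\Theta|\geq (n-2)\pi/2$, see \cite{WY2}. Hence we always assume that $n\geq3$ and that the phase is {\em subcritical}, that is, $|\Theta|<(n-2)\pi/2$. The answer is an integer $\kappa=\kappa(n,\Theta)\geq 1$, defined in \eqref{kappa} below.

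\begin{theorem}
\label{T1}
Let $\kappa=\kappa(n,\Theta)$.
\begin{enumerate}
\item[(a)] If $u\in W^{2,\kappa}_{\rm loc}(\B)$ is a semiconvex viscosity solution of \eqref{SL}, then $\Gamma_u$ is area minimizing.
\item[(b)] There is a semiconvex viscosity solution $u$ of \eqref{SL} in $\B$ that belongs to $W^{2,p}(\B)$ for all $1\leq p<\kappa$, and for which $\Gamma_u$ is not even stationary.
\end{enumerate}
\end{theorem}

The exponent comes from the curvature of the level sets of $F$ in lower dimensions. We use the letter $F$ for the sum of the arctangents of the eigenvalues of a symmetric matrix of any size. Let $\iota(m,c)$ be the largest dimension of a linear space $\LL$ of symmetric $m\times m$ matrices for which there is a symmetric $m\times m$ matrix $A_0$ with
\begin{equation}
\label{iota}
F(A_0)=c,\qquad DF(A_0)X=0\quad\text{and}\quad D^2F(A_0)(X,X)>0
\quad\text{for all } 0\neq X\in\LL.
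\end{equation}
We put $\iota(m,c)=0$ if $|c|\geq m\pi/2$. Thus $\iota(m,c)$ is the largest number of positive principal curvatures of the boundary of $\{F\leq c\}$ at one point. We define
\begin{equation}
\label{kappa}
\kappa(n,\Theta):=\max\Big\{0\leq k\leq n-1:\ k\leq\iota\Big(n-k,\Theta-\frac{k\pi}{2}\Big)\Big\}.
\end{equation}

Harvey and Lawson \cite{HL} introduced \eqref{SL} and proved that the gradient graphs of its smooth solutions are area minimizing. The singular solutions of Nadirashvili and Vl\u{a}du\c{t} \cite{NV} and of Wang and Yuan \cite{WY1} still have this property. Mooney and Savin \cite{MSa} discovered a semiconvex solution that does not have it, and Mooney and Shankar \cite{MSh} found such solutions for all subcritical phases. In their examples the gradient jumps across a hypersurface, so $u\notin W^{2,1}$. Fan \cite[Problem~1.3]{Fan} asked which conditions on a viscosity solution make its gradient graph a smooth area minimizing submanifold, and called this the {\em geometric regularity problem}. He proved \cite[Theorem~1.5]{Fan} that the gradient graph of a semiconvex solution of class $W^{2,j}$ is area minimizing, where
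$$
j=j(n,\Theta)\in\{1,\ldots,n-2\}\quad\text{is the largest integer smaller than }\ \frac n2+\frac{\Theta}{\pi}.
$$
To our knowledge, it was open whether an exponent greater than $1$ is ever necessary. The next result compares $\kappa$ with $j$.

\begin{theorem}
\label{T2}
Let $k_n:=n-\big\lceil(\sqrt{8n+17}-3)/2\big\rceil$. Then
\begin{enumerate}
\item[(a)] $1\leq\kappa\leq\min\{j,k_n\}$;
\item[(b)] $\kappa=j$ if $j\leq k_n$;
\item[(c)] $\kappa\geq 2$ if $j\geq 2$;
\item[(d)] $\kappa=\lfloor n/2\rfloor$ if $(n-3)\pi/2\leq\Theta<(n-2)\pi/2$.
\end{enumerate}
\end{theorem}

Therefore Fan's exponent is optimal exactly when $j\leq k_n$. The least exponent that works for all phases at once is $k_n=n-\sqrt{2n}+O(1)$, which is smaller than $n-2$ for all $n\geq5$. In the range (d) the exponent drops from $n-2$ to $\lfloor n/2\rfloor$. In the opposite direction, Fan's theorem that $W^{2,1}$ suffices when $n=3$ does not extend to any higher dimension.

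\begin{corollary}
\label{C1}
Let $n\geq 4$ and $(n,\Theta)\neq(4,0)$. Then \eqref{SL} has a Lipschitz viscosity solution in $\B$, either semiconvex or semiconcave, that belongs to $W^{2,p}(\B)$ for all $1\leq p<2$ and whose gradient graph is not stationary.
\end{corollary}

Here is the idea behind Theorem~\ref{T1}(a). The graph $\Gamma_u$ is parametrized by the gradient of a convex function $w\in C^{1,1}$. If $\Gamma_u$ is not area minimizing, then its Lagrangian angle is smaller than $\Theta$ on a set of positive measure, and on this set the tangent planes contain vertical directions. Let $k$ be the least number of such directions that occurs with positive measure. A barrier argument shows that these directions are tangent to $k$-dimensional convex sets $\Phi$ on which $w$ is affine. At a density point in $\Phi$ we differentiate the Hessian of $w$ in the remaining $n-k$ variables. This produces an affine family of $(n-k)\times(n-k)$ matrices, indexed by $\Phi$, on which $F<\Theta-k\pi/2$ at one point. A second barrier shows that $F\geq\Theta-k\pi/2$ on the boundary of $\Phi$. This is possible only if the level set of $F$ has $k$ positive curvatures.

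The same argument gives a necessary and sufficient condition for minimality.

\begin{theorem}
\label{T3}
Let $u$ be a semiconvex viscosity solution of \eqref{SL} in $\B$, and let $\Sigma_k:=\{x\in\B:\ \dim\partial u(x)=k\}$. The following are equivalent:
\begin{enumerate}
\item $\Gamma_u$ is area minimizing.
\item $\HH^{n-k}(\Sigma_k)=0$ for $k=1,\ldots,n$.
\item $\HH^{n-k}(\Sigma_k)=0$ for $k=1,\ldots,\kappa(n,\Theta)$.
\end{enumerate}
\end{theorem}

In particular, semiconvex solutions of class $C^1$ have area minimizing gradient graphs, a question raised in \cite{MSh}. Theorem~\ref{T1}(b) is a consequence of the following construction.

\begin{theorem}
\label{T4}
Let $1\leq k\leq n-1$ satisfy $k\leq\iota(n-k,\Theta-k\pi/2)$. Then there is a quadratic map $\gamma:\R^{n-k}\to\R^k$, with graph $\Sigma\ni 0$, and a semiconvex Lipschitz viscosity solution $u$ of \eqref{SL} in $\B$, such that
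\begin{enumerate}
\item[(a)] $u$ is analytic in $\B\setminus\Sigma$, and $|D^2u(x)|\leq C/\dist(x,\Sigma)$ there;
\item[(b)] $\dim\partial u(x)=k$ for all $x\in\Sigma\cap\B$;
\item[(c)] neither $\Gamma_u$, nor the graph of $\nabla u$ over $\B\setminus\Sigma$, is stationary in $\B\times\R^n$.
\end{enumerate}
\end{theorem}

The proof adapts the method that Mooney and Savin \cite{MSa} used for $k=1$. A degenerate potential is glued to a Cauchy--Kovalevskaya solution along a level set of its phase. In our case the degenerate potential is a cubic polynomial, and we return to $u$ by a partial Legendre transform.

\begin{remark}
These results settle the minimality part of the geometric regularity problem for semiconvex solutions. We do not know whether Theorem~\ref{T1}(a) has a counterpart without semiconvexity. Smoothness of $\Gamma_u$ cannot be added to its conclusion, because in dimension five there is a $C^{1,1}$ solution whose gradient graph is a singular cone \cite{BOS}.
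\end{remark}

Section~\ref{S2} collects notation and known facts. Theorems~\ref{T3} and~\ref{T4} are proved in Sections~\ref{S3} and~\ref{S4}, which can be read in either order. Section~\ref{S5} contains the linear algebra needed for Theorem~\ref{T2}. In Section~\ref{S6} we deduce Theorem~\ref{T1} and Corollary~\ref{C1}.

\section{Preliminaries}
\label{S2}
We write $\Sym(m)$ for the space of symmetric $m\times m$ matrices, and $\Sym(V)$ for the space of symmetric operators on a Euclidean space $V$. We identify such an operator with the quadratic form $A[\xi]:=\ip{A\xi}{\xi}$. The restriction of this form to a subspace $V$ is $A|_V$, and the orthogonal projection onto $V$ is $P_V$. The $s$-dimensional Hausdorff measure is $\HH^s$.

The function $F$ is increasing. It is also analytic, since it is a continuous argument of $\det(I+iA)$. Differentiating $\log\det(I+iA+itX)$ in $t$ at $A=\diag(\lambda_1,\ldots,\lambda_m)$, we get
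\begin{equation}
\label{DF}
DF(A)X=\sum_a\frac{X_{aa}}{1+\lambda_a^2},
\qquad
D^2F(A)(X,X)=-\sum_{a,b}\frac{(\lambda_a+\lambda_b)X_{ab}^2}{(1+\lambda_a^2)(1+\lambda_b^2)}.
\end{equation}

A continuous function $u$ is a {\em viscosity solution} of \eqref{SL} if $F(D^2\varphi(x))\leq\Theta$ whenever $\varphi\in C^2$ touches $u$ from below at $x$, and $F(D^2\varphi(x))\geq\Theta$ whenever $\varphi$ touches $u$ from above at $x$.

A function $u:\B\to\R$ is {\em semiconvex} if it becomes convex after adding a multiple of $|x|^2$. Given such $u$, we fix $K$ and put
$$
U(x):=u(x)+\frac K2|x|^2,\qquad\text{where $K$ is so large that $U-\frac12|x|^2$ is convex.}
$$
By definition, $\partial u(x):=\partial U(x)-Kx$. For semiconcave $u$ we put $\partial u:=-\partial(-u)$. We will work with the Legendre transform
$$
w(z):=\sup_{x\in\B}\big(\ip{x}{z}-U(x)\big),\qquad z\in\R^n.
$$
Up to normalization, this is the Lewy--Yuan rotation in the form given in \cite{CSY}. The following facts are standard, see \cite{HUL}. The function $w$ is convex and differentiable, $|\nabla w|\leq1$, and $\nabla w$ is $1$-Lipschitz. For $x\in\B$ we have $U(x)=\max_z(\ip xz-w(z))$ and
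$$
z\in\partial U(x)\quad\Longleftrightarrow\quad\nabla w(z)=x\quad\Longleftrightarrow\quad w(z)=\ip xz-U(x).
$$
Let $\Omega:=(\nabla w)^{-1}(\B)$. The map $\nabla w:\Omega\to\B$ is proper and onto, and its fibers are convex. Hence the open set $\Omega$ is connected. By Rademacher's theorem, the set $\DD\subset\Omega$ of points where $\nabla w$ is differentiable has full measure. At these points $w$ has a second order Taylor expansion, and $0\leq D^2w\leq I$.

The map
\begin{equation}
\label{param}
\Omega\ni z\mapsto(\nabla w(z),\,z-K\nabla w(z))
\end{equation}
is a bi-Lipschitz parametrization of $\Gamma_u$, with inverse $(x,y)\mapsto y+Kx$. It makes $\Gamma_u$ a locally integral current without boundary in $\B\times\R^n$, and {\em area minimizing} refers to this current. {\em Stationary} means that the first variation of area vanishes for all compactly supported vector fields.

For a matrix $H\geq0$ of any size, with eigenvalues $\mu_a$, let
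$$
G(H):=\sum_a g(\mu_a),\qquad\text{where } g(\mu):=\arctan\Big(\frac1\mu-K\Big)\text{ and } g(0):=\frac\pi2.
$$
Then $G$ is continuous and decreasing, and $G(H)=F(H^{-1}-KI)$ if $H>0$. Suppose that $0\leq H\in\Sym(n)$, $\dim V=m$ and $H|_V\geq Q\geq 0$. By the min-max principle the $m$ largest eigenvalues of $H$ dominate those of $Q$, so
\begin{equation}
\label{interlace}
G(H)\leq (n-m)\frac\pi2+G(Q).
\end{equation}

Identify $(x,y)$ with $\zeta=x+iy\in\C^n$. The derivative of \eqref{param} multiplies an eigenvector of $D^2w$ with eigenvalue $\mu$ by $\mu+i(1-K\mu)$, a number with argument $g(\mu)$. Thus $d\zeta_1\wedge\ldots\wedge d\zeta_n$ restricts on $\Gamma_u$ to $e^{iG(D^2w)}$ times the volume form. Since $\operatorname{Re}(e^{-i\Theta}d\zeta_1\wedge\ldots\wedge d\zeta_n)$ is a calibration \cite{HL}, we have the following result.

\begin{lemma}
\label{Lcal}
If $G(D^2w)=\Theta$ a.e.\ in $\Omega$, then $\Gamma_u$ is area minimizing.
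\end{lemma}

The next lemma is contained in \cite{CSY,MSh}, see also \cite[Section~2.1]{Fan}. We include the short proof.

\begin{lemma}
\label{Lsuper}
Let $u$ be a semiconvex viscosity solution of \eqref{SL} and let $z_0\in\DD$. Then $G(D^2w(z_0))\leq\Theta$, with equality if $D^2w(z_0)>0$.
\end{lemma}
\begin{proof}
Let $x_0=\nabla w(z_0)$. For a matrix $H>0$, the polynomials
\begin{align*}
q(z)&=w(z_0)+\ip{x_0}{z-z_0}+\tfrac12H[z-z_0],\\
q^*(x)&=U(x_0)+\ip{z_0}{x-x_0}+\tfrac12H^{-1}[x-x_0]
\end{align*}
are Legendre transforms of each other. If $H>D^2w(z_0)$, then $w\leq q$ near $z_0$. Taking $z=z_0+H^{-1}(x-x_0)$ in $U(x)\geq\ip xz-w(z)$, we get $U\geq q^*$ near $x_0$. Hence $G(H)=F(H^{-1}-KI)\leq\Theta$.

If $0<H<D^2w(z_0)$, then $w\geq q$ in a closed ball centered at $z_0$. For $x$ close to $x_0$, the concave function $\ip xz-w(z)$ is smaller on the boundary of this ball than at $z_0$, so it attains its maximum in the ball. Hence $U\leq q^*$ near $x_0$, and $G(H)\geq\Theta$. In both cases it remains to let $H\to D^2w(z_0)$.
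\end{proof}

Finally, we need a form of Jensen's lemma. It follows from \cite[Lemma~A.3]{CIL} applied to $-f(z)-|z-z_0|^4$.

\begin{lemma}
\label{LJensen}
Let $f\in C^{1,1}$ have a local minimum at $z_0$, and let $Z$ be a set of measure zero. Then there are points $z_i\notin Z$, $z_i\to z_0$, at which $\nabla f$ is differentiable and $D^2f(z_i)\geq-\eps_iI$, where $\eps_i\to0$.
\end{lemma}

\section{Proof of Theorem~\ref{T3}}
\label{S3}
Most of this section is devoted to the following result, which will be used again in Section~\ref{S6}.

\begin{proposition}
\label{P1}
Let $u$ be a semiconvex viscosity solution of \eqref{SL} in $\B$ such that $\Gamma_u$ is not area minimizing. Then there is an integer $1\leq k\leq\kappa(n,\Theta)$, a subspace $V\subset\R^n$ of dimension $n-k$, and a measurable set $T\subset V$ with $\HH^{n-k}(T)>0$, that have the following property. For every $x'\in T$ there is $x\in\Sigma_k$ such that $P_Vx=x'$ and $P_{V^\perp}(\partial U(x))$ has nonempty interior in $V^\perp$.
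\end{proposition}

Let $u$ be as in the proposition. By Lemmas~\ref{Lcal} and~\ref{Lsuper}, $G(D^2w)<\Theta$ on a set of positive measure. Let $m$ be the {\em largest} integer for which the set
$$
\mathcal S:=\{z\in\DD:\ G(D^2w(z))<\Theta,\ \rank D^2w(z)=m\}
$$
has positive measure. Lemma~\ref{Lsuper} gives $m\leq n-1$, and $m\geq1$ because $\Theta<n\pi/2$. Put
$$
k:=n-m,\qquad c:=\Theta-\frac{k\pi}2.
$$
By the choice of $m$,
\begin{equation}
\label{star}
G(D^2w(z))=\Theta\quad\text{for almost all $z\in\DD$ with $\rank D^2w(z)>m$.}
\end{equation}
Both barrier arguments rest on the next lemma.

\begin{lemma}
\label{Ltouch}
Let $V$ be an $m$-dimensional subspace, and let $Q\in\Sym(V)$ satisfy $Q>0$ and $G(Q)<c$. Let $z_0\in\R^n$, $e\in\R^n\setminus V$, $\eta>0$, and let $\ell$ be an affine function on $\R\times V$. Then the function
$$
\R\times V\ni(t,\xi)\mapsto w(z_0+te+\xi)-\ell(t,\xi)-\tfrac12Q[\xi]-\eta t^2
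$$
has no local minimum at a point where $z_0+te+\xi\in\Omega$.
\end{lemma}
\begin{proof}
Suppose that it has one, and let $\bar z\in\Omega$ be the corresponding point of the affine space $z_0+V'$, where $V':=\R e\oplus V$. Extend $\ell+\frac12Q[\xi]+\eta t^2$ from $z_0+V'$ to a quadratic polynomial on $\R^n$, and subtract a small positive multiple of $|z-\bar z|^2$. We obtain a quadratic polynomial $\varphi$ such that
$$
D^2\varphi|_{V'}>0,\qquad G(D^2\varphi|_V)<c,
$$
and the restriction of $w-\varphi$ to $z_0+V'$ has a strict local minimum at $\bar z$.

As $\Lambda\to\infty$, the minimum points of $w-\varphi+\Lambda\dist(\cdot,z_0+V')^2$ in a small closed ball centered at $\bar z$ converge to $\bar z$. Thus for some $\Lambda$ this function has a local minimum in $\Omega$. The Hessian of the last term vanishes on $V'$. Hence Lemma~\ref{LJensen} gives points $z_i\in\DD$, outside the exceptional set in \eqref{star}, such that
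$$
D^2w(z_i)|_{V'}\geq D^2\varphi|_{V'}-\eps_iI,\qquad\eps_i\to0.
$$
For large $i$ the rank of $D^2w(z_i)$ is at least $m+1$. Now \eqref{star} and \eqref{interlace} yield
$$
\Theta=G(D^2w(z_i))\leq\frac{k\pi}2+G(D^2\varphi|_V-\eps_iI)<\frac{k\pi}{2}+c=\Theta,
$$
which is a contradiction.
\end{proof}

We next select a part of $\mathcal S$ on which we have uniform estimates. If $z\in\mathcal S$ and $V$ is the range of $D^2w(z)$, then $G(D^2w(z)|_V)<c$. Thus there is $Q\in\Sym(V)$ with
$$
Q>0,\qquad G(Q)<c,\qquad D^2w(z)|_V>Q.
$$
The last condition is open with respect to the matrix $D^2w(z)$, so countably many pairs $(V,Q)$ serve all points of $\mathcal S$. By Taylor's formula we can therefore fix one such pair, numbers $\delta,\rho>0$, and a compact set $E\subset\mathcal S$ of positive measure, such that
\begin{equation}
\label{E}
w(z+\xi)\geq w(z)+\ip{\nabla w(z)}{\xi}+\tfrac12Q[\xi]+\delta|\xi|^2
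\quad\text{for } z\in E,\ \xi\in V,\ |\xi|\leq\rho.
\end{equation}
Decreasing first $\rho$ and then $E$, we may assume that the closed $2\rho$-neighborhood of $E$ lies in $\Omega$ and that $\diam E\leq\min\{\rho,\delta\rho^2/2\}$.

\begin{lemma}
\label{Lflat}
If $a,b\in E$ and $P_V\nabla w(a)=P_V\nabla w(b)$, then $\nabla w(a)=\nabla w(b)$.
\end{lemma}
\begin{proof}
Assume that $e:=b-a\neq0$. Then $e\notin V$. Otherwise, adding \eqref{E} for $(z,\xi)=(a,e)$ and for $(z,\xi)=(b,-e)$ would give $\ip{\nabla w(b)-\nabla w(a)}{e}>0$, contrary to the hypothesis. On the cylinder $\{0\leq t\leq1,\ |\xi|\leq\rho\}\subset\R\times V$ consider
$$
h(t,\xi):=w(a+te+\xi)-(1-t)w(a)-tw(b)-\ip{\nabla w(a)}{\xi}-\tfrac12Q[\xi].
$$
By \eqref{E} and the hypothesis, $h\geq\delta|\xi|^2$ for $t=0$ and for $t=1$. Since $w$ is $1$-Lipschitz, $|h(t,\xi)-h(0,\xi)|\leq2|e|\leq\delta\rho^2$, so $h\geq0$ also for $|\xi|=\rho$.

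For $\eta>0$, the function $h+\eta t(1-t)$ is nonnegative on the boundary of the cylinder, and it has no interior minimum by Lemma~\ref{Ltouch}. Hence it is nonnegative. Taking $\xi=0$ and letting $\eta\to0$, we get $w(a+te)\geq(1-t)w(a)+tw(b)$. Thus the convex function $w$ is affine on $[a,b]$. Its tangent plane at the midpoint then supports it at both $a$ and $b$, and the claim follows.
\end{proof}

The Lipschitz map $P_V\nabla w:\R^n\to V$ has rank $m$ on $E$, because $D^2w|_V>0$ there. By the coarea formula, the set
$$
T:=\big\{x'\in V:\ \HH^k\big(E\cap(P_V\nabla w)^{-1}(x')\big)>0\big\}
$$
is measurable and $\HH^m(T)>0$. Fix $x'\in T$, and let $Y:=E\cap(P_V\nabla w)^{-1}(x')$. According to Lemma~\ref{Lflat}, $\nabla w$ has a constant value $x\in\B$ on $Y$. Thus $P_Vx=x'$, and $Y$ is contained in the compact convex set
$$
\Phi:=\partial U(x)\subset\Omega.
$$
Let $\Pi$ be the affine hull of $\Phi$, and let $W$ be the linear space parallel to $\Pi$. Since $\HH^k(Y)>0$, we have $\dim W\geq k$. Since $\nabla w$ is constant on $\Phi$, we also have $W\subset\ker D^2w(z)$ for $z\in Y$. This kernel has dimension $k$ and meets $V$ only at the origin. Therefore
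\begin{equation}
\label{W}
\dim\Phi=k\qquad\text{and}\qquad W\oplus V=\R^n.
\end{equation}

It remains to prove that $k\leq\kappa$. We write $\Phi^\circ$ and $\partial\Phi$ for the interior and the boundary of $\Phi$ relative to $\Pi$. The function $v(z):=w(z)-\ip xz+U(x)$ is nonnegative and vanishes exactly on $\Phi$. We rescale it in the directions of $V$ only:
$$
f_r(z,\xi):=r^{-2}v(z+r\xi),\qquad (z,\xi)\in\Pi\times V.
$$

\begin{lemma}
\label{Laffine}
There is a sequence $r_i\to0$, a point $z_1\in\Phi^\circ$, and an affine map $S:\Pi\to\Sym(V)$, such that $S\geq I$ on $\Phi$, $F(S(z_1)-KI)<c$, and
\begin{equation}
\label{liminf}
\liminf_{i\to\infty}f_{r_i}(z^i,\xi^i)\geq\ip p\xi-\tfrac12S(z)[p]
\end{equation}
for every $p\in V$ and every sequence $(z^i,\xi^i)\to(z,\xi)$ in $\Pi\times V$.
\end{lemma}
\begin{proof}
The functions $f_r$ are convex, and $0\leq f_r(z,\xi)\leq\frac12|\xi|^2$ for $z\in\Phi$. Hence, for some $r_i\to 0$, the functions $f_{r_i}$ converge locally uniformly in $\Phi^\circ\times V$ to a convex function $f$. For $z\in Y\cap\Phi^\circ$ we have $f(z,\xi)=\frac12D^2w(z)[\xi]$. Using an orthonormal basis $\{e_a\}$ of $V$, define $H:\Phi^\circ\to\Sym(V)$ by
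$$
H_{ab}(z):=f(z,e_a+e_b)-f(z,e_a)-f(z,e_b).
$$
This map is locally Lipschitz, and $H(z)=D^2w(z)|_V$ on $Y\cap\Phi^\circ$. Since $\HH^k(Y\cap\Phi^\circ)>0$, there is $z_1\in Y\cap\Phi^\circ$ which is a density point of $Y$ in $\Pi$ and at which $H$ is differentiable. Let $H':W\to\Sym(V)$ be the derivative, let $H_1:=H(z_1)\geq Q$, and put
$$
S(z):=H_1^{-1}-H_1^{-1}H'(z-z_1)H_1^{-1}.
$$
Then $F(S(z_1)-KI)=G(H_1)\leq G(Q)<c$.

Fix $p\in V$, put $\xi_1:=H_1^{-1}p$, and let $(\alpha,\beta)\in W\times V$ be any subgradient of $f$ at $(z_1,\xi_1)$. Since $f(z_1,\xi)=\frac12H_1[\xi]$, we have $\beta=p$. For $z\in Y$ close to $z_1$,
$$
\ip{\alpha}{z-z_1}\leq f(z,\xi_1)-f(z_1,\xi_1)=\tfrac12H'(z-z_1)[\xi_1]+o(|z-z_1|).
$$
As $z_1$ is a density point, every unit vector in $W$ is a limit of vectors $(z-z_1)/|z-z_1|$ with $Y\ni z\to z_1$. It follows that $\ip\alpha e=\frac12H'(e)[\xi_1]$ for all $e\in W$.

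The gradients of $f_{r_i}$ at $(z_1,\xi_1)$ are bounded, and each of their limit points is a subgradient of $f$. Therefore the affine functions tangent to $f_{r_i}$ at $(z_1,\xi_1)$ converge to
$$
\tfrac12H_1[\xi_1]+\tfrac12H'(z-z_1)[\xi_1]+\ip{p}{\xi-\xi_1}=\ip p\xi-\tfrac12S(z)[p].
$$
They lie below $f_{r_i}$ on all of $\Pi\times V$, which proves \eqref{liminf}. Finally, for $z\in\Phi$ and $\xi=p$, \eqref{liminf} gives $\frac12|p|^2\geq|p|^2-\frac12S(z)[p]$, that is, $S(z)\geq I$.
\end{proof}

\begin{lemma}
\label{Lbdry}
$F(S(z)-KI)\geq c$ for all $z\in\partial\Phi$.
\end{lemma}
\begin{proof}
Suppose that $G(S(z_*)^{-1})=F(S(z_*)-KI)<c$ for some $z_*\in\partial\Phi$. Then there are $Q'>0$ and $\eta>0$ such that $G(Q')<c$ and
\begin{equation}
\label{nbhd}
S(z)>0,\qquad S(z)^{-1}\geq Q'+8\eta I
\end{equation}
for all $z\in\Pi$ near $z_*$. Take $z_0$ in the open segment from $z_1$ to $z_*$, and put $e:=z_*-z_0$. If $z_0$ is close enough to $z_*$, the points $z_0+te$, $0\leq t\leq2$, lie in $\Omega$ and satisfy \eqref{nbhd}. Note that $e\notin V$ by \eqref{W}, and that $z_0+2e\notin\Phi$ because $z_0\in\Phi^\circ$.

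On the cylinder $\{0\leq t\leq 2,\ |\xi|\leq1\}\subset\R\times V$ consider
$$
h_i(t,\xi):=f_{r_i}(z_0+te,\xi)-\tfrac12Q'[\xi]-\eta t^2.
$$
For $p=S(z)^{-1}\xi$, the right hand side of \eqref{liminf} equals $\frac12S(z)^{-1}[\xi]$. By \eqref{nbhd} and compactness we conclude that
$$
h_i(t,\xi)\geq4\eta|\xi|^2-\eta t^2-o(1)\quad\text{as } i\to\infty,
$$
uniformly in the cylinder. In particular, $h_i\geq-o(1)$ where $t=0$ or $|\xi|=1$. Where $t=2$, we have $h_i\to\infty$ uniformly, since $v(z_0+2e)>0$. On the other hand, $h_i(1,0)=-\eta$. Thus for large $i$ the function $h_i$ has an interior minimum. The same is then true of
$$
r_i^2h_i(t,\xi/r_i)=v(z_0+te+\xi)-\tfrac12Q'[\xi]-\eta r_i^2t^2,\qquad 0\leq t\leq 2,\quad |\xi|\leq r_i,
$$
and this contradicts Lemma~\ref{Ltouch}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P1}]
In view of \eqref{W}, we only need to show that $k\leq\iota(m,c)$. Let $A(z):=S(z)-KI$. We know that $F(A(z_1))<c$ and that $F(A(z))\geq c$ on $\partial\Phi$. In particular, $|c|<m\pi/2$. Hence for each $z\in\Pi$ there is a unique number $\tau(z)$ such that the matrix
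$$
X(z):=A(z)+\tau(z)I\quad\text{satisfies}\quad F(X(z))=c.
$$
The function $\tau$ is smooth, $\tau(z_1)>0$, and $\tau\leq0$ on $\partial\Phi$. If $\eps>0$ is small, then $\tau(z)+\eps|z|^2$ attains its maximum over $\Phi$ at a point $z_2\in\Phi^\circ$. There $\partial_e^2\tau<0$ for all $0\neq e\in W$. Put $A_0:=X(z_2)$, and differentiate $F(X(z))=c$ at $z_2$. Since $A$ is affine, we obtain
$$
DF(A_0)\partial_eX=0,\qquad D^2F(A_0)(\partial_eX,\partial_eX)=-\partial_e^2\tau\cdot DF(A_0)I>0.
$$
Thus the linear map $e\mapsto\partial_eX(z_2)$ is injective, and its $k$-dimensional image satisfies \eqref{iota}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
The implication (2)$\Rightarrow$(3) is obvious.

(3)$\Rightarrow$(1). If (1) fails, then Proposition~\ref{P1} gives $1\leq k\leq\kappa$ and $T\subset P_V(\Sigma_k)$. Hence $\HH^{n-k}(\Sigma_k)\geq\HH^{n-k}(T)>0$, and (3) fails.

(1)$\Rightarrow$(2). By Almgren's theorem \cite{Almgren}, the support of an $n$-dimensional area minimizing integral current is, away from the boundary, an embedded analytic submanifold outside a relatively closed set of Hausdorff dimension at most $n-2$. The linear map $(x,y)\mapsto y+Kx$ is bi-Lipschitz on $\Gamma_u$, so it is an analytic chart on the regular part. Therefore $w$ is analytic in $\Omega$ outside a relatively closed set of dimension at most $n-2$. Such a set does not disconnect $\Omega$. Since $\nabla w(\Omega)=\B$, the area formula shows that $\det D^2w$ does not vanish identically. Thus $\det D^2w>0$ a.e.\ in $\Omega$.

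Let $1\leq k\leq n$ and $Z:=(\nabla w)^{-1}(\Sigma_k)$. The matrix $D^2w$ is singular on $Z\cap\DD$, so $Z$ has measure zero. The coarea inequality \cite[2.10.25]{Federer} gives
$$
\int^*_{\Sigma_k}\HH^k(\partial U(x))\,d\HH^{n-k}(x)\leq C\,\HH^n(Z)=0.
$$
The integrand is positive, so $\HH^{n-k}(\Sigma_k)=0$.
\end{proof}

\section{Proof of Theorem~\ref{T4}}
\label{S4}
Let $m:=n-k$ and $c:=\Theta-k\pi/2$. We write $x=(x',x'')\in\R^m\times\R^k$, and in this section $y$ denotes a point of $\R^k$. The first lemma describes the effect of a partial Legendre transform on the phase.

\begin{lemma}
\label{Lsharp}
Let $\Psi=\left(\begin{smallmatrix}S&M^T\\ M&-N\end{smallmatrix}\right)\in\Sym(m+k)$, where $N\in\Sym(k)$ and $N>0$. Define $\Psi^\sharp\in\Sym(m+k)$ by
$$
\Psi^\sharp[v]:=S[v']+N^{-1}[v''+Mv'].
$$
Then $F(\Psi^\sharp)=F(\Psi)+k\pi/2$.
\end{lemma}
\begin{proof}
Let $J(\xi,\eta):=(\xi,N\eta-M\xi)$. Then $\det J>0$ and $\Psi^\sharp J(\xi,\eta)=(S\xi+M^T\eta,\eta)$. Hence
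$$
(I+i\Psi^\sharp)J=\diag(I_m,iI_k)\,(I+i\Psi).
$$
Taking determinants, we see that $F(\Psi^\sharp)-F(\Psi)-k\pi/2\in2\pi\mathbb Z$. This quantity is continuous on the convex set of admissible matrices $\Psi$, and it vanishes when $S=0$, $M=0$, $N=I$.
\end{proof}

By hypothesis, there are $A_0\in\Sym(m)$ and a linear map $L:\R^k\to\Sym(m)$ such that $y\mapsto F(A_0+Ly)$ has a nondegenerate local minimum at $0$, with value $c$. Fix a closed ball $B\subset\R^k$ centered at $0$ on which this function has positive definite Hessian. For small $\eps>0$ let $A:=A_0-\eps I$, and define
$$
\psi_0(x',y):=\tfrac12(A+Ly)[x'],\qquad d(x',y):=F(D^2\psi_0(x',y))-c,
$$
where the Hessian is taken in all $n$ variables. We define the quadratic map $\gamma$ by
$$
\psi_0(x',y)=\tfrac12A[x']-\ip{y}{\gamma(x')}.
$$
The function $d$ is analytic, and $d(0,y)=F(A+Ly)-c$. Thus we can fix $\eps>0$ and then $r_0>0$ so that for $|x'|\leq2r_0$,
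$$
D_y^2d(x',\cdot)>0\ \text{ on } B,\qquad d(x',0)<0,\qquad d(x',\cdot)>0\ \text{ on }\partial B.
$$
It follows that
$$
\Delta(x'):=\{y\in B:\ d(x',y)\leq0\}
$$
is a convex set with $0$ in its interior, and that $\nabla_yd\neq0$ on its boundary. Hence
$$
R:=\{(x',y):\ |x'|<2r_0,\ y\in B,\ d(x',y)=0\}
$$
is an analytic hypersurface. We now correct $\psi_0$ on the outer side of $R$.

\begin{lemma}
\label{LCK}
There are $\sigma,c_0>0$ and a positive analytic function $a$, defined in a neighborhood of the set
$
\{(x',y):\ |x'|\leq r_0,\ y\in B,\ 0\leq d(x',y)\leq\sigma\},
$
such that on this set the function $\chi:=ad^3/6$ satisfies
$$
F(D^2\psi_0-D^2\chi)=c\qquad\text{and}\qquad D^2_y\chi\geq c_0d^2I.
$$
\end{lemma}
\begin{proof}
Near a point of $R$, take analytic coordinates with $d$ as the last coordinate. At points of $R$ the zero $2$-jet satisfies the equation $F(D^2\psi_0-D^2\chi)=c$, and by \eqref{DF},
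$$
b:=DF(D^2\psi_0)(\nabla d\otimes\nabla d)>0.
$$
By the implicit function theorem, near the zero jet the equation can be solved analytically for $\partial_d^2\chi$. The Cauchy--Kovalevskaya theorem with zero Cauchy data gives a local analytic solution that vanishes on $R$ together with its first and second derivatives. Its Taylor series at each point of $R$ is uniquely determined, so the local solutions define one solution $\chi$ in a neighborhood of $R$. We can write $\chi=ad^3/6$ with $a$ analytic.

Since $D^2\chi=ad\,\nabla d\otimes\nabla d+O(d^2)$, the equation reads $d-abd+O(d^2)=0$. Thus $a=1/b>0$ on $R$. By compactness, if $\sigma$ is small, then $a$ is defined and bounded below by a positive constant on the set in the statement. On this set, for a unit vector $e$ in the $y$-variables,
$$
\chi_{ee}=a\,d\,d_e^2+\tfrac12a\,d^2d_{ee}+a_e\,d_e\,d^2+\tfrac16a_{ee}\,d^3\geq\tfrac12a\,d^2d_{ee}-Cd^3,
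$$
because $|a_ed_ed^2|\leq a\,d\,d_e^2+a_e^2d^3/(4a)$. As $d_{ee}$ is bounded below by a positive constant, it suffices to decrease $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
We may assume that $\sigma<\min_{\partial B}d(0,\cdot)$. Let
$$
B':=\{y\in B:\ d(0,y)\leq\sigma/2\}.
$$
This is a compact convex set. Choose $0<r\leq r_0$ so that for $|x'|\leq r$ we have $d(x',\cdot)\leq\sigma$ on $B'$ and $d(x',\cdot)>0$ on $\partial B'$. Then $\Delta(x')$ lies in the interior of $B'$. On $\{|x'|\leq r\}\times B'$ define
$$
\omega:=\begin{cases}\chi&\text{where } d>0,\\ 0&\text{where } d\leq0,\end{cases}
\qquad\qquad\psi:=\psi_0-\omega.
$$
The function $\omega$ is of class $C^2$, it is convex in $y$, and it is positive where $d>0$. For $|x'|<r$ let
\begin{equation}
\label{defu}
u(x):=\max_{y\in B'}\big(\psi(x',y)+\ip{y}{x''}\big)
=\tfrac12A[x']+\max_{y\in B'}\big(\ip{y}{x''-\gamma(x')}-\omega(x',y)\big).
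\end{equation}
This is a maximum of functions of $x$ whose first and second derivatives are uniformly bounded, so $u$ is Lipschitz and semiconvex. We will show that $u$ has the required properties in a small ball $\{|x|<r_1\}$. The theorem then follows by passing to $r_1^{-2}u(r_1x)$.

We have $\omega(x',0)=0$, while $\omega$ is bounded below by a positive constant for $y\in\partial B'$. Hence, if $r_1$ is small, all maximizers in \eqref{defu} are interior points of $B'$. They satisfy
\begin{equation}
\label{crit}
\nabla_y\omega(x',y)=x''-\gamma(x'),\qquad\text{that is,}\qquad\nabla_y\psi(x',y)+x''=0.
\end{equation}

{\em Points outside $\Sigma$.} If $x''\neq\gamma(x')$, then \eqref{crit} shows that $d>0$ at a maximizer $y$. There
$$
N:=-D_y^2\psi=D^2_y\omega\geq c_0d^2I.
$$
Hence the maximizer is unique, and it depends analytically on $x$. We have $\nabla u=(\nabla_{x'}\psi,y)$. Differentiating this identity and \eqref{crit}, we find that $D^2u(x)=(D^2\psi(x',y))^\sharp$. By Lemmas~\ref{Lsharp} and~\ref{LCK},
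$$
F(D^2u(x))=c+\frac{k\pi}2=\Theta.
$$
Moreover, $\dist(x,\Sigma)\leq|x''-\gamma(x')|=|\nabla_y\omega|\leq Cd^2$. Therefore
$$
|D^2u(x)|\leq C(1+|N^{-1}|)\leq\frac{C}{d^2}\leq\frac{C}{\dist(x,\Sigma)},
$$
which proves (a).

{\em Points of $\Sigma$.} If $x\in\Sigma$, then $u(x)=\frac12A[x']$, and the set of maximizers in \eqref{defu} is $\Delta(x')$. The subdifferential of a maximum over a compact family of smooth functions is the convex hull of the gradients of the active ones, see \cite[Section~D.4.4]{HUL}. Since $\nabla_{x'}\psi_0$ is affine in $y$, we get
\begin{equation}
\label{subdiff}
\partial u(x)=\{(\nabla_{x'}\psi_0(x',y),y):\ y\in\Delta(x')\}.
\end{equation}
This proves (b). It also shows that no $C^2$ function touches $u$ from above at a point of $\Sigma$.

Suppose that $\varphi\in C^2$ touches $u$ from below at $x_0\in\Sigma$. Then $\nabla\varphi(x_0)\in\partial u(x_0)$. By \eqref{subdiff}, there is $y_0\in\Delta(x_0')$ such that the gradient of the function
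$$
x\mapsto\varphi(x)-\psi_0(x',y_0)-\ip{y_0}{x''}
$$
vanishes at $x_0$. On $\Sigma$ this function equals $\varphi-u$, so its Hessian at $x_0$ is nonpositive on the tangent space of $\Sigma$. Write $D^2\psi_0(x_0',y_0)=\left(\begin{smallmatrix}S&M^T\\ M&0\end{smallmatrix}\right)$ and note that $M=-D\gamma(x_0')$. We have shown that
$$
D^2\varphi(x_0)[v]\leq S[v']\quad\text{whenever } v''+Mv'=0.
$$
Consequently, for every $s>0$ and all sufficiently small $t>0$,
$$
D^2\varphi(x_0)[v]\leq(S+sI)[v']+t^{-1}|v''+Mv'|^2\quad\text{for all } v\in\R^n.
$$
We apply Lemma~\ref{Lsharp} to the right hand side, and let first $t\to0$ and then $s\to0$. This yields
$$
F(D^2\varphi(x_0))\leq F(D^2\psi_0(x_0',y_0))+\frac{k\pi}2=\Theta+d(x_0',y_0)\leq\Theta.
$$
Thus $u$ is a viscosity solution.

{\em The gradient graph.} By \eqref{crit} and \eqref{subdiff}, the unitary map that multiplies the last $k$ complex coordinates by $-i$ carries $\Gamma_u$ onto an open part of the graph of $\nabla\psi$ over the $(x',y)$-space. This part contains the graph over $\{0\}\times\Delta(0)$. Over $\{d<0\}$ it is an analytic Lagrangian submanifold with phase $F(D^2\psi_0)=c+d$. The phase of a minimal Lagrangian submanifold is locally constant \cite[Section~III.2]{HL}, whereas $d$ is strictly convex in $y$. Hence $\Gamma_u$ is not stationary.

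The graph of $\nabla u$ over the complement of $\Sigma$ corresponds to $\{d>0\}$. Its closure is a smooth minimal submanifold with nonempty boundary, which corresponds to $\{d=0\}$. Its first variation is given by the conormal along this boundary, so it is not stationary either. This proves (c).
\end{proof}

\begin{remark}
Mooney and Shankar \cite[Remark~3.3]{MSh} suggested that their examples might have analogues with singularities of codimension $k$ and with semiconvexity constant close to $\tan\theta$, where $\theta:=(k\pi/2-\Theta)/(n-k)\in(0,\pi/2)$. The construction above provides them for all $1\leq k\leq k_n$. Indeed, by the proof of Lemma~\ref{Liota}(a) below, we can take $A_0=-(\tan\theta)I$. If $B$, $\eps$ and $\sigma$ are small, then $D^2_{x'}\psi$ is as close to $A_0$ as we wish.

For $n=4$, $k=2$ and $0<\Theta<\pi$ we can take $Ly=\left(\begin{smallmatrix}y_1&y_2\\ y_2&-y_1\end{smallmatrix}\right)$. Before rescaling, the singular set is then the complex parabola $x_3+ix_4=-\frac12(x_1+ix_2)^2$.
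\end{remark}

\section{Proof of Theorem~\ref{T2}}
\label{S5}
Yuan \cite{Yuan} showed that the level set $\{F=c\}\subset\Sym(m)$ is convex exactly when $|c|\geq(m-2)\pi/2$. We need some information about the number of its positive curvatures.

\begin{lemma}
\label{Liota}
Let $|c|<m\pi/2$.
\begin{enumerate}
\item[(a)] $\iota(m,c)\leq m(m+1)/2-1$, with equality if $c<0$.
\item[(b)] $\iota(m,c)\geq2$ if $m\geq2$ and $c<(m-2)\pi/2$.
\item[(c)] $\iota(m,c)=m$ if $m\geq2$ and $(m-3)\pi/2\leq c<(m-2)\pi/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The kernel of $DF(A_0)$ is a hyperplane in $\Sym(m)$. If $c<0$ and $A_0=\tan(c/m)I$, then $D^2F(A_0)$ is positive definite by \eqref{DF}.

(b) Write $c=c'+(m-2)\theta$, where $-\pi<c'<0$ and $|\theta|<\pi/2$. Take
$$
A_0=\diag\big(\tan(c'/2)I_2,\ (\tan\theta)I_{m-2}\big),
$$
and let $\LL$ consist of the trace-free matrices supported in the first $2\times2$ block.

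(c) Let $A_0=\diag(-t,b,\ldots,b)$, where $t$ is large and $(m-1)\arctan b=c+\arctan t$. The number $b$ stays bounded as $t\to\infty$. Let $\LL$ be spanned by the matrices $e_1\otimes e_a+e_a\otimes e_1$, $2\leq a\leq m$, and by
$$
X=\diag\big(-(m-1)(1+t^2),\,1+b^2,\ldots,1+b^2\big).
$$
By \eqref{DF}, these $m$ matrices lie in the kernel of $DF(A_0)$ and are orthogonal with respect to $D^2F(A_0)$. This form is positive on the first $m-1$ of them because $t>b$, and
$$
D^2F(A_0)(X,X)=2(m-1)\big((m-1)t-b\big)>0.
$$
Hence $\iota(m,c)\geq m$.

For $m=2$ the opposite inequality follows from (a), so let $m\geq3$. Suppose that $F(A_0)=c$, and put $\alpha_a:=\pi/2-\arctan\lambda_a(A_0)>0$. Then $\sum_a\alpha_a\leq3\pi/2$. By \eqref{DF}, the positive index of $D^2F(A_0)$ equals the number of pairs $a\leq b$ with $\alpha_a+\alpha_b>\pi$. Each such pair contains an index with $\alpha_a>\pi/2$, and there are at most two such indices. If there is at most one, then there are at most $m$ pairs. If there are two, say $1$ and $2$, then for $b\geq3$ we have $\alpha_1+\alpha_b\leq3\pi/2-\alpha_2<\pi$, and likewise $\alpha_2+\alpha_b<\pi$. In this case there are $3\leq m$ pairs.
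\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
For $1\leq k\leq n-1$ write $m=n-k$ and $c=\Theta-k\pi/2$. Since the phase is subcritical, $c<(m-2)\pi/2$. Directly from the definitions of $j$ and $k_n$,
$$
c>-\frac{m\pi}2\iff k\leq j,\qquad\qquad k\leq\frac{m(m+1)}2-1\iff k\leq k_n.
$$
Together with Lemma~\ref{Liota}(a), this gives $\kappa\leq\min\{j,k_n\}$. For $k=\min\{j,2\}$ we have $m\geq 2$, and Lemma~\ref{Liota}(b) gives $\kappa\geq k$. This proves (a) and (c).

If $k=j$, then $m\geq2$ and $-m\pi/2<c\leq-(m-2)\pi/2$. Since also $c<(m-2)\pi/2$, we get $c<0$. Thus (b) follows from the equality case in Lemma~\ref{Liota}(a).

In the range (d), Lemma~\ref{Liota} gives $\iota(m,c)=m$ for $m\geq2$, while $\iota(1,c)=0$. Hence $\kappa$ is the largest $k\leq n-2$ with $k\leq n-k$, which is $\lfloor n/2\rfloor$.
\end{proof}

\section{Proofs of Theorem~\ref{T1} and Corollary~\ref{C1}}
\label{S6}
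Fan \cite{Fan} used Hessian measures to show that $W^{2,k}$ regularity excludes a part of $\Gamma_u$ of positive measure with exactly $k$ vertical directions. With Proposition~\ref{P1} at hand, we can argue on $k$-dimensional slices instead.

\begin{proof}[Proof of Theorem~\ref{T1}]
(a) Suppose that $\Gamma_u$ is not area minimizing, and let $k\leq\kappa$, $V$ and $T$ be as in Proposition~\ref{P1}. Since $U\in W^{2,k}_{\rm loc}$, Fubini's theorem gives $x'\in T$ such that the function
$$
h(\zeta):=U(x'+\zeta),\qquad\zeta\in V^\perp,\quad x'+\zeta\in\B,
$$
is of class $W^{2,k}_{\rm loc}$. Let $x=x'+\zeta_0$ be the corresponding point of $\Sigma_k$, and let $\Delta:=P_{V^\perp}(\partial U(x))$. Then $\HH^k(\Delta)>0$. Since $U-\frac12|x|^2$ is convex,
$$
h(\zeta)\geq h(\zeta_0)+\ip{q}{\zeta-\zeta_0}+\tfrac12|\zeta-\zeta_0|^2\quad\text{for all } q\in\Delta.
$$
Let $B_r\subset V^\perp$ be a small ball of radius $r$ centered at $\zeta_0$. Let $h_\eps$ be a mollification of $h$ at a scale $\eps<r$ such that $|h_\eps-h|<r^2/4$ on the closure of $B_r$. For each $q\in\Delta$, the minimum of $h_\eps-\ip q\cdot$ over this closure is attained at an interior point. Thus $\Delta\subset\nabla h_\eps(B_r)$, and
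$$
\HH^k(\Delta)\leq\int_{B_r}\det D^2h_\eps\leq\int_{B_r}|D^2h_\eps|^k\leq\int_{B_{2r}}|D^2h|^k.
$$
The right hand side tends to $0$ as $r\to0$, which is a contradiction.

(b) Since $\kappa\geq1$, we can apply Theorem~\ref{T4} with $k=\kappa$. If $\kappa=1$, there is nothing more to prove. If $\kappa\geq2$, then almost every line parallel to a coordinate axis misses $\Sigma$, so the bounded map $\nabla u$ is smooth on such lines. Moreover, $\dist(\cdot,\Sigma)^{-p}$ is integrable in $\B$ for $p<\kappa$. Hence Theorem~\ref{T4}(a) gives $u\in W^{2,p}(\B)$ for $1\leq p<\kappa$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
Replacing $u$ by $-u$ changes the sign of the phase and reflects the gradient graph, so we may assume that $\Theta\geq0$. Since $(n,\Theta)\neq(4,0)$, we have $n/2+\Theta/\pi>2$, that is, $j\geq2$. Thus $\kappa\geq 2$ by Theorem~\ref{T2}(c), and the Lipschitz solution used in the proof of Theorem~\ref{T1}(b) has the required properties.
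\end{proof}

\end{document}
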